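\documentclass[12pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CP}{{\C\mathrm{P}}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ham}{Ham}

\begin{document}

\title{Remarks on the centered fiber of a monotone toric manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centered torus fiber of a compact monotone toric symplectic manifold of dimension $2n$
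meets each of its Hamiltonian images, in at least $2^n$ points when the intersection is
transverse. We give a short proof of this theorem, using the Morse theory of one explicit
function of finitely many variables and no holomorphic curves. The number $2^n$ is obtained by
composing $N$ conjugates of the Hamiltonian diffeomorphism and taking $N$-th roots. The same
proof covers weighted projective spaces and the total space of $\Oo(-1)\to\CP^1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $(M^{2n},\omega)$ be a compact monotone toric symplectic manifold. Its moment map $\mu$ can
be normalized to have image
\begin{equation} \label{eq:polytope}
P = \left\{ x\in(\R^n)^\ast \,:\ \langle x,\nu_j\rangle + \lambda \geq 0\,,\ j=1,\ldots,d \right\},
\end{equation}
where $\nu_1,\ldots,\nu_d\in\Z^n$ are the primitive inward normals of the facets and the
constant $\lambda>0$ is the same for all of them. The Lagrangian torus $T:=\mu^{-1}(0)$ is the
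\emph{centered fiber} of $M$.

\begin{example}
The normals $e_1,\ldots,e_n$ and $-(e_1+\cdots+e_n)$ give $M=\CP^n$, and $T$ is then the
Clifford torus.
\end{example}

How few points can $T$ share with a Hamiltonian image of itself? The answer is the following
known theorem, which is Theorem~1.8 in the paper~\cite{AM} of Abreu and Macarini.

\begin{theorem} \label{thm:monotone} (Cf. \S~\ref{ssec:monotone}.)
For every $\psi\in\Ham(M,\omega)$ one has $\psi(T)\cap T\neq\emptyset$. If this intersection is
transverse, then
\[
\sharp(\psi(T)\pitchfork T)\geq 2^n\,.
\]
\end{theorem}

The Clifford torus was treated in~\cite{BEP,Cho1}. In general, Entov and Polterovich~\cite{EP}
obtained non-displaceability from Hamiltonian Floer theory. Cho~\cite{Cho2} and
Fukaya--Oh--Ohta--Ono~\cite{FOOO} computed a deformed Lagrangian Floer cohomology of $T$, which
also gives the count, and Woodward~\cite{Woodward} moved that computation to $\C^d$. Abreu and
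Macarini deduce the theorem by symplectic reduction from the case of weighted projective spaces,
which they take from Woodward and Cho--Poddar~\cite{CP}. Some of these arguments are brief once
Floer theory is in place, but all rest on its compactness, transversality and gluing theorems,
and the count also uses the classification of holomorphic discs in~\cite{Cho1,CO}.

Non-displaceability has been proved without holomorphic curves in special cases. Tamarkin~\cite{Tamarkin}
uses sheaves for $\CP^n$. Borman--Zapolsky~\cite{BZ} and Granja--Karshon--Pabiniak--Sandon~\cite{GKPS}
use Givental's nonlinear Maslov index, assuming that $\sum\nu_j$ is divisible by an integer
greater than one. These results do not give the count.

The proof below gives both statements for every $M$. Its prerequisites are Delzant's
construction, the implicit function theorem, the Morse inequalities and the Euler class. It
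takes place in $(\C^d,\omega_0)$, with the standard action of $\T^d$. Set
\[
\rho(z):=(|z^1|^2,\ldots,|z^d|^2)\,,\qquad \one:=(1,\ldots,1)
\qquad\text{and}\qquad \tT:=\rho^{-1}(\one)\,.
\]

\begin{theorem} \label{thm:linear} (Cf. \S~\ref{ssec:roots}.)
Let $K\subset\T^d$ be a subtorus of codimension $n$ that contains a circle $G$ whose weights
$m_1,\ldots,m_d$ are all non-zero. Let $\varphi$ be the time-one map of a compactly supported,
$K$-invariant, time dependent Hamiltonian on $\C^d$. If $\varphi(\tT)$ and $\tT$ intersect
cleanly along $r\geq0$ orbits of $K$, then $r\geq 2^n$.
\end{theorem}

Two remarks prove this. The first (Section~\ref{sec:conj}) is that one should compose $N$
conjugates $\tau_s\varphi\tau_s^{-1}$ with a twist, and treat the $\tau_s\in\T^d/K$ as
variables of the generating function. Criticality in $\tau_s$ says that the $s$-th factor does
not change $\rho$. Near $\tT$ this leaves $r$ choices for each factor, hence at most $r^N$
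critical orbits, up to a factor polynomial in $N$. The second (Section~\ref{sec:index}) is that
the $2^{nN}$ independent cohomology classes of $(\T^d/K)^N$ must be carried by critical points
of high value and low index, and that all such points lie near $\tT$. Taking $N$-th roots gives
$r\geq2^n$.

\begin{remark}
Several ingredients are borrowed. The discretization of the action goes back to
Chaperon~\cite{Chaperon}, and the midpoint version used here appears in Allais~\cite{Allais}.
The use of equivariant cohomology classes on sublevel sets of generating functions on $\C^d$ is
due to Givental~\cite{Giv1,Giv2}; see also Th\'eret~\cite{Theret}. Locating the centered fiber
by comparing action with index is an idea of Entov and Polterovich~\cite{EP}. The integer
relation among the normals that defines $G$ is used in~\cite{Cho2,AM}, and removing a
polynomial loss by taking roots is the familiar tensor power trick. We do not know of an
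earlier use of the family of conjugates to count intersection points.
\end{remark}

\begin{remark}
Abreu and Macarini also study intersections of $T$ with the real part of $M$. That problem is
not considered here.
\end{remark}

\section{First Remark: Conjugation}
\label{sec:conj}

In this section and the next, $K$, $G$, $\varphi$ and $r$ are as in Theorem~\ref{thm:linear}.
Let $\kk\subset\R^d$ be the Lie algebra of $K$ and let $Q:=\T^d/K$, an $n$-torus. Let
$B\subset\C^d$ be an open ball centered at $0$ that contains $\tT$ and the support of the
Hamiltonian. We write $\langle\cdot,\cdot\rangle$ for the real inner product, so that
$\omega_0=\langle i\,\cdot,\cdot\rangle$. Functions of one variable are applied to vectors of
$\R^d$ coordinate by coordinate.

\begin{lemma} \label{lem:steps}
There are $K$-invariant smooth functions $f_1,\ldots,f_\ell:\C^d\to\R$, $\ell\geq 1$, and a
constant $C_0\geq0$ such that:
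\begin{itemize}
\item[(i)] $f_k(w)/|w|^2\to-\infty$ as $|w|\to\infty$;
\item[(ii)] $f_k(0)\leq C_0$ and $\frac12\langle\nabla f_k(w),w\rangle-f_k(w)\leq C_0$ for all $w$;
\item[(iii)] given $z_0\in B$, the equations
\[
z_k-z_{k-1}=i\,\nabla f_k\Big(\frac{z_{k-1}+z_k}{2}\Big)\,,\quad k=1,\ldots,\ell\,,
\]
have a unique solution $(z_1,\ldots,z_\ell)$. This solution is nondegenerate, i.e. the
derivative of the system in these unknowns is invertible, and $z_\ell=\varphi(z_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Subdivide the isotopy to write $\varphi=\varphi_\ell\circ\cdots\circ\varphi_1$, where each
$\varphi_k$ is symplectic, commutes with $K$, is supported in $B$ and satisfies
$\|d\varphi_k-{\rm id}\|<1$. The midpoint map $z\mapsto w=(z+\varphi_k(z))/2$ is then a
diffeomorphism supported in $B$. The $1$-form $\langle i(z-\varphi_k(z)),dw\rangle$ has
differential $\omega_0-\varphi_k^\ast\omega_0=0$. Hence there is a unique function $h_k$ that
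vanishes outside $B$ and satisfies
\[
\varphi_k(z)-z=i\,\nabla h_k(w)\,.
\]
By uniqueness, $h_k$ is $K$-invariant. Put $f_k(w):=h_k(w)-\beta(|w|^2)$, where $\beta\geq0$ is
smooth, convex and superlinear, and $\beta(|w|^2)=0$ on $B$. Then (i) is clear, and (ii) follows
from $\beta(t)\leq t\beta'(t)$.

In terms of $w=(z_{k-1}+z_k)/2$, the $k$-th equation in (iii) reads
$z_{k-1}=w-\frac i2\nabla f_k(w)$. For $w\notin B$ the gradient is a real multiple of $w$, so
the right side has norm at least $|w|$. For $w\in B$ the right side is the inverse of the
midpoint map. Thus if $z_{k-1}\in B$ there is a unique solution, it is nondegenerate, and
$z_k=\varphi_k(z_{k-1})\in B$.
\end{proof}

\subsection{The Generating Function}
\label{ssec:function}

Choose integers $N\geq1$ and $L\geq2$ such that $D:=N\ell+L$ is odd, and let $E:=(\C^d)^D$.
Since $D$ is odd, each $w=(w_1,\ldots,w_D)\in E$ is the list of midpoints
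$w_k=(z_{k-1}+z_k)/2$ of a unique closed polygon $z_0,z_1,\ldots,z_D=z_0$. Define a linear map
$A:E\to E$ by
\[
(Aw)_k:=\frac{z_k-z_{k-1}}{2i}\,.
\]
It acts in the same way on each of the $d$ components $w^j\in\C^D$. On each of them it is
diagonalized by the orthogonal Fourier modes $(e^{2\pi iqk/D})_k$, with eigenvalues
\begin{equation} \label{eq:spectrum}
\tan(\pi q/D)\,,\qquad q\in\Z\,,\ |q|<D/2\,.
\end{equation}
In particular, $A$ is self-adjoint.

Divide the first $N\ell$ edges into $N$ consecutive blocks of length $\ell$, and let
$p_s:=z_{s\ell}$, so that the $s$-th block runs from $p_{s-1}$ to $p_s$. Call the last $L$ edges
\emph{free}. For $\tau=(\tau_1,\ldots,\tau_N)\in Q^N$, set
$f^\tau_k:=f_{k'}\circ\tau_s^{-1}$ when $k$ is the $k'$-th edge of the $s$-th block. This is
well defined because $f_{k'}$ is $K$-invariant. Define $F:Q^N\times E\to\R$ by
\[
F(\tau,w):=\langle Aw,w\rangle-\sum_{k\leq N\ell}f^\tau_k(w_k)+\frac L2\sum_{j=1}^d a_j^2\,,
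\qquad\text{where}\quad a_j:=1-\frac1L\sum_{k>N\ell}|w^j_k|^2\,.
\]
The last term is quartic in the free variables. Together with Lemma~\ref{lem:steps}(i), this
shows that $F$ is proper and bounded below. Moreover, $F$ and $a=(a_1,\ldots,a_d)$ are
invariant under the $\T^d$-action $t\cdot(\tau,w)=(t\tau_1,\ldots,t\tau_N,tw)$.

\begin{lemma} \label{lem:critical}
At a critical point of $F$ one has:
\begin{itemize}
\item[(a)] $z_k-z_{k-1}=i\,\nabla f^\tau_k(w_k)$ for $k\leq N\ell$;
\item[(b)] $z_k=e^{2i\arctan a}\,z_{k-1}$ for $k>N\ell$;
\item[(c)] $\rho(p_0)=\rho(p_1)=\cdots=\rho(p_N)=y(a)$, where $y(a):=(1-a)(1+a^2)\in\R^d$.
\end{itemize}
\end{lemma}

\begin{proof}
The gradient of $\langle Aw,w\rangle$ in $w_k$ is $(z_k-z_{k-1})/i$, which gives (a). On a free
edge it gives $z^j_k-z^j_{k-1}=2ia_jw^j_k$, that is,
\[
z^j_{k-1}=(1-ia_j)\,w^j_k\qquad\text{and}\qquad z^j_k=(1+ia_j)\,w^j_k\,.
\]
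This proves (b). It also shows that $|w^j_k|^2$ is the same on all free edges, hence equal to
$1-a_j$, so that $\rho(p_0)=y(a)$. Finally, by (a), the derivative of $F$ when $\tau_s$ moves
along the $j$-th circle of $\T^d$ is the following sum over the $s$-th block:
\[
\sum_k\big\langle(\nabla f^\tau_k(w_k))^j,\,iw^j_k\big\rangle
=-\sum_k\big\langle z^j_k-z^j_{k-1},\,w^j_k\big\rangle
=-\frac12\left(|p^j_s|^2-|p^j_{s-1}|^2\right). \qedhere
\]
\end{proof}

\begin{prop} \label{prop:count}
There are $\delta>0$ and $C_1>0$, independent of $N$ and $L$, with the following property. If
$L\geq C_1N$, the critical points of $F$ with $|a|_\infty<\delta$ form at most $L^d\,r^N$
orbits of $\T^d$. Each of these orbits is free and is a nondegenerate critical submanifold.
\end{prop}

\begin{proof}
The flow of a $K$-invariant Hamiltonian conserves the moment map of $K$, so
$\rho\circ\varphi-\rho$ takes values in $\kk^\perp$. For small $a$ we therefore have a map
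between $n$-manifolds
\[
g_a:Q\to\kk^\perp\,,\qquad g_a(t):=\rho\big(\varphi(t\sqrt{y(a)})\big)-y(a)\,.
\]
Since $y(0)=\one$, the clean intersection hypothesis says that $g_0$ has exactly $r$ zeros, all
nondegenerate. As $Q$ is compact, the same holds for $g_a$ on some cube
$|a|_\infty\leq\delta$, with zeros $t_1(a),\ldots,t_r(a)$ that are smooth in $a$. On the
$K$-orbit $t_\alpha(a)\sqrt{y(a)}$ the map $\varphi$ preserves $\rho$ and commutes with $K$, so
it is multiplication by $e^{i\theta_\alpha(a)}$ for a smooth $\R^d$-valued function
$\theta_\alpha$ on the cube. Take $\delta\leq1/2$, and so small that
$\rho^{-1}(y(a))\subset B$ on the cube. Let $C_1/2$ be a Lipschitz constant, in the norm
$|\cdot|_\infty$, for all the $\theta_\alpha$.

Consider a critical point with $|a|_\infty<\delta$. By (c) every $p_s$ lies in
$\rho^{-1}(y(a))\subset B$. By (a) and Lemma~\ref{lem:steps}(iii),
$p_s=\tau_s\varphi\tau_s^{-1}(p_{s-1})$. Hence there is
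$\alpha=(\alpha_1,\ldots,\alpha_N)\in\{1,\ldots,r\}^N$ such that
\begin{equation} \label{eq:word}
\tau_s^{-1}p_{s-1}\in t_{\alpha_s}(a)\sqrt{y(a)}
\qquad\text{and}\qquad
p_s=e^{i\theta_{\alpha_s}(a)}\,p_{s-1}\,,\qquad s=1,\ldots,N\,.
\end{equation}
Since the polygon is closed, (b) gives
\begin{equation} \label{eq:closing}
\Theta_\alpha(a):=2L\arctan a+\sum_{s=1}^N\theta_{\alpha_s}(a)\ \in\ 2\pi\Z^d\,.
\end{equation}
The derivative of $\arctan$ lies in $[4/5,1]$ on $[-\delta,\delta]$, and $L\geq C_1N$. So on
the cube
\begin{equation} \label{eq:lipschitz}
L\,|a-a'|_\infty\leq|\Theta_\alpha(a)-\Theta_\alpha(a')|_\infty\leq3L\,|a-a'|_\infty\,.
\end{equation}
Thus $\Theta_\alpha$ is injective and its image has diameter at most $3L$. For each $\alpha$,
equation~\eqref{eq:closing} then has at most $(1+3L/2\pi)^d\leq L^d$ solutions $a$. Given
$\alpha$, $a$ and $p_0$, the relations~\eqref{eq:word} determine all the $p_s$ and $\tau_s$,
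and (a) and (b) determine the other vertices. The point $p_0$ lies in $\rho^{-1}(y(a))$, which
is one free $\T^d$-orbit. This proves the count and the freeness.

Now let $v$ be in the kernel of the Hessian at such a point. Along a curve with parameter
$\eps$ and initial velocity $v$ we have $dF=O(\eps^2)$, so the computations of
Lemma~\ref{lem:critical} give (a), (b) and (c) up to $O(\eps^2)$. The solution in
Lemma~\ref{lem:steps}(iii) and the zeros of $g_a$ are nondegenerate, so~\eqref{eq:word}
and~\eqref{eq:closing} also hold up to $O(\eps^2)$, with the same $\alpha$.
By~\eqref{eq:lipschitz}, $\dot a=0$. Hence $\dot p_0$ is tangent to $\rho^{-1}(y(a))$, and after
subtracting from $v$ a vector tangent to the critical orbit we may assume $\dot p_0=0$.
Then~\eqref{eq:word} gives $\dot p_s=0$ and $\dot\tau_s=0$, and (a) and (b) give $\dot z_k=0$
for all $k$. So $v=0$.
\end{proof}

\section{Second Remark: Action and Index}
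\label{sec:index}

The \emph{index} of a possibly degenerate critical point is the number of negative eigenvalues
of its Hessian. Set
\[
c:=-C_0N\ell\,,\qquad b:=\frac{d(D-1)}2+dN\ell\qquad\text{and}\qquad I:=2b+nN\,.
\]
Call a critical point of $F$ \emph{essential} if its value is at least $c$ and its index is at
most $I$. The position of these points is controlled by the function
\[
\chi(t):=\arctan t-t+\frac{t^2}2\,.
\]
Since $\chi(0)=0$ and $\chi'(t)=t\,(1-t+t^2)/(1+t^2)$ has the sign of $t$, this function is
non-negative and increases strictly as $t$ moves away from $0$.

\begin{prop} \label{prop:confine}
The critical set of $F$ is compact. At an essential critical point,
\[
\sum_{j=1}^d\chi(a_j)\leq C_2\,\frac NL\,,\qquad\text{where}\quad C_2:=(2C_0+11d)\,\ell\,.
\]
\end{prop}

\begin{proof}
At any critical point, Lemma~\ref{lem:steps}(ii) gives
\begin{equation} \label{eq:action}
F=F-\frac12\langle\nabla_wF,w\rangle\leq C_0N\ell+L\sum_j\Big(a_j-\frac{a_j^2}2\Big)\,.
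\end{equation}
The right side is at most $C_0N\ell+Ld/2$ and $F$ is proper and bounded below, so the critical
set is compact.

Next, consider the variations $\xi\in E$ that vanish on the first $N\ell$ edges and satisfy
$\langle\xi^j,w^j\rangle=0$ for all $j$. They form a subspace of real codimension at most
$2dN\ell+d$, on which the Hessian of $F$ equals
$2\sum_j\langle(A-a_j)\xi^j,\xi^j\rangle$. At least $D/2+(D/\pi)\arctan a_j-1$ of the
eigenvalues~\eqref{eq:spectrum} are smaller than $a_j$, and each contributes two real
dimensions. Hence
\begin{equation} \label{eq:index}
\text{index}\ \geq\ dD+\frac{2D}\pi\sum_j\arctan a_j-2dN\ell-3d\,.
\end{equation}
At an essential point, \eqref{eq:action} and~\eqref{eq:index} give
\[
\sum_j\Big(a_j-\frac{a_j^2}2\Big)\geq-\frac{2C_0N\ell}L
\qquad\text{and}\qquad
\sum_j\arctan a_j\leq\frac\pi{2D}\,(4dN\ell+2d+nN)\leq\frac{11dN\ell}L\,.
\]
Subtract the first inequality from the second.
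\end{proof}

\begin{prop} \label{prop:morse}
Suppose that the essential critical points of $F$ are contained in $\sigma$ free
$\T^d$-orbits, each a nondegenerate critical submanifold. Then $2^d\sigma\geq2^{nN}$.
\end{prop}

\begin{proof}
The circle $G\subset K$ acts trivially on $Q^N$. Let it act on $S^{2b+1}\subset\C^{b+1}$ by
scalars. Then $F$ induces a proper function $\bar F$, bounded below, on the manifold
\[
X:=Q^N\times(E\times S^{2b+1})/G\,.
\]
Critical points of $\bar F$ come from those of $F$, with the same value and index. Since $X$ is
a vector bundle over $Q^N\times\CP^b$, we have
$H^\ast(X;\Q)=H^\ast(Q^N;\Q)\otimes\Q[u]/(u^{b+1})$, with $u$ of degree two.

Let $\Lambda:E\to\C^b$ list the coordinates $w^j_k$ with $k\leq N\ell$, together with the
Fourier coefficients of each $w^j$ that belong to negative eigenvalues
in~\eqref{eq:spectrum}. On $\ker\Lambda$ we have $\langle Aw,w\rangle\geq0$, hence $F\geq c$ by
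Lemma~\ref{lem:steps}(ii). Each component of $\Lambda$ has one of the weights $m_j$ under $G$.
So $\Lambda$ is a section of a sum of $b$ line bundles over $X$, with first Chern classes of
the form $\pm m_ju$, and it has no zero on $\{\bar F<c\}$. As no $m_j$ is zero, the Euler class
of this sum is a non-zero multiple of $u^b$, and $u^b$ restricts to zero on $\{\bar F<c\}$.
Therefore
\[
V:=H^\ast(Q^N;\Q)\cdot u^b\subset H^{\leq I}(X;\Q)
\]
is a subspace of dimension $2^{nN}$ that restricts to zero on $\{\bar F<c\}$.

It remains to apply the Morse inequalities. Each of the $\sigma$ orbits gives a nondegenerate
critical submanifold $(\T^d\times S^{2b+1})/G\cong\T^{d-1}\times S^{2b+1}$ of $\bar F$, and
this manifold has a Morse function with $2^d$ critical points. So $\bar F$ has arbitrarily
$C^2$-small, compactly supported Morse perturbations $F'$ with exactly $2^d$ critical points
near each of these submanifolds. The remaining critical points of $\bar F$ form a compact set,
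and each has value less than $c$ or index greater than $I$. These are open conditions. Hence
there are $\eta>0$ and such an $F'$, with $|F'-\bar F|<\eta$, whose remaining critical points
have value less than $c-2\eta$ or index greater than $I$.

Choose $c'\in(c-2\eta,c-\eta)$ regular for $F'$, and let
$Y:=\{F'\leq c'\}\subset\{\bar F<c\}$. Outside $Y$, at most $2^d\sigma$ critical points of $F'$
have index at most $I$. Since $V$ lies in the image of $H^{\leq I}(X,Y;\Q)$,
\[
2^{nN}\leq\dim H^{\leq I}(X,Y;\Q)\leq2^d\sigma\,. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}
\label{ssec:roots}

Fix an integer $\kappa\geq\max\{2,C_1\}$ such that
$C_2/\kappa<\min\{\chi(-\delta),\chi(\delta)\}$. Given $N\geq1$, let $L$ be whichever of
$\kappa N$ and $\kappa N+1$ makes $D$ odd. By Proposition~\ref{prop:confine}, every essential
critical point has $|a|_\infty<\delta$. Propositions~\ref{prop:count} and~\ref{prop:morse} then
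give
\[
2^{nN}\leq2^d\,(\kappa N+1)^d\,r^N\,.
\]
Taking $N$-th roots and letting $N\to\infty$, we obtain $r\geq2^n$. \qed

\section{Applications: Toric Manifolds and Orbifolds}
\label{sec:applications}

\subsection{Application 1} \label{ssec:monotone}
We now prove Theorem~\ref{thm:monotone}. Rescale $\omega$ so that $\lambda=1/2$
in~\eqref{eq:polytope}, and let $K$ be the kernel of the homomorphism $\T^d\to\T^n$ induced by
$e_j\mapsto\nu_j$. By Delzant's construction~\cite{Delzant}, $K$ is a subtorus of codimension
$n$ that acts freely on $Z:=\rho^{-1}(\one+\kk^\perp)$, and $M=Z/K$. The projection
$\pi:Z\to M$ satisfies
\[
\pi^\ast\omega=\omega_0|_Z\qquad\text{and}\qquad
\tfrac12|z^j|^2=\langle\mu(\pi(z)),\nu_j\rangle+\tfrac12\,.
\]
In particular, $\pi^{-1}(T)=\tT$.

We first find the circle $G$. Note that
$\kk^\perp=\{(\langle x,\nu_j\rangle)_j:x\in(\R^n)^\ast\}$. If $\kk$ were contained in a
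coordinate hyperplane, then $\kk^\perp$ would contain some $e_j$, and $P$ would contain the ray
spanned by the corresponding $x\neq0$. This is impossible because $P$ is compact. The rational
subspace $\kk$ therefore contains a primitive integer vector with no zero entry, which
generates $G$.

Let $\psi$ be the time-one map of a Hamiltonian $H$ on $M$. Extend $H\circ\pi$ from $Z$ to a
compactly supported Hamiltonian on $\C^d$, and average the extension over $K$. The resulting
flow preserves $Z$ and covers the flow of $H$, so its time-one map $\varphi$ satisfies
$\varphi(\tT)=\pi^{-1}(\psi(T))$.

Suppose that $\psi(T)$ meets $T$ transversely in $r\geq0$ points. This includes the case in
which they are disjoint. Since $\pi$ is a submersion, $\varphi(\tT)$ and $\tT$ intersect
cleanly along $r$ orbits of $K$. Theorem~\ref{thm:linear} gives $r\geq2^n$, which proves both
statements. \qed

\subsection{Application 2}
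The last two paragraphs do not require $Z$ to be compact, or $K$ to act freely on all of $Z$.
It suffices that $Z$ be a regular level, that the Hamiltonian be given by a compactly supported
$K$-invariant smooth function on $Z$, and that $K$ contain a circle with non-zero weights.

Taking for $K=G$ the circle with weights $(1,m_1,\ldots,m_n)$, $m_j\geq1$, we get both
conclusions of Theorem~\ref{thm:monotone} for the centered fiber of the weighted projective
space $\CP(1,m_1,\ldots,m_n)$. This is the result that Abreu and Macarini quote as their
starting point \cite[Theorem~1.7]{AM}. The weights $(1,1,-1)$ give the same conclusions, for
compactly supported Hamiltonians, for the centered fiber of $\Oo(-1)\to\CP^1$
(cf. \cite[Example~1.3]{Woodward}).

\end{document}
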